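# Conditional Sign Independence in Robust Graphical Regression Models: An Exact Characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

Robust graphical models describe heavy-tailed data by multiplying the coordinates of a latent Gaussian vector by independent random scales. Their edges are explained through conditional sign independence (CSI), which has been asserted to hold exactly when the corresponding latent precision is zero. We show that this assertion is false and determine when CSI does hold. For every positive definite precision matrix and arbitrary scale distributions, CSI of two variables given the rest is equivalent to their full conditional independence. Both hold exactly when the two nodes are joined by no path whose interior nodes are all non-normal. No moment, tail or genericity condition is needed. We extend the criterion to arbitrary conditioning sets and to scales shared within groups, which covers the multivariate $t$ distribution. We also give edges a valid observable meaning, as sign dependence when the remaining variables are near zero, and find the exact condition on the marginals under which this interpretation holds.

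## 1. Introduction

A graphical model is useful when its edges say something about the measured variables. For Gaussian data, a missing edge means conditional independence (CI) given the other variables (Lauritzen, 1996). Models for non-normal data often place the graph on a latent Gaussian vector, and its meaning for the observations must then be established separately.

*Random scales and sign independence.* Yao et al. (2023) introduced robust Bayesian graphical regression (rBGR) for heavy-tailed proteomic data. Each latent coordinate is multiplied by its own random scale, and the latent precision matrix depends on covariates. Their Propositions 1 and 2 state that a zero precision gives CSI: one protein carries no further information on whether the other is over- or under-expressed. Their Proposition 1 also states that a non-zero precision gives conditional sign dependence (CSD), although their proof addresses only the first implication.

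*Existing results and background.* CSI is due to Bhadra et al. (2018), who proposed it as the meaning of a missing edge. Chakraborty et al. (2021, Theorem 2.1) assert the corresponding equivalence for chain graphs, with full CI for non-adjacent normal nodes. The closest earlier warning is in Finegold and Drton (2011, Section 5.1). They showed by a three-node simulation that, with independent $t$ scales, a zero precision need not give zero conditional correlation. It is also known that conditioning on a noisy measurement typically fails to block dependence (Zhang et al., 2017; Blom et al., 2018), with exceptions that Blom et al. exclude by assuming faithfulness. We know of no earlier valid characterization of CSI for these models. Table 1 summarizes the comparison.

**Table 1.** Results on the observable meaning of the latent graph.

| Work | Scales | Result |
|---|---|---|
| Finegold and Drton (2011) | One common scale | Separation gives conditional uncorrelatedness |
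| Finegold and Drton (2011) | Independent, $t$ marginals | Uncorrelatedness fails in an example |
| Bhadra et al. (2018), Chakraborty et al. (2021), Yao et al. (2023) | Independent | Zero precision asserted to give CSI |
| This paper | Arbitrary laws, independent or shared in groups | Necessary and sufficient condition for CSI |

This paper makes three contributions.

(a) *An exact characterization.* CSI is equivalent to CI and to a path condition (Theorem 1). This proves the CSD half of the proposition of Yao et al. and identifies all cases in which the CSI half is true.

(b) *General conditioning sets and shared scales.* We determine every CI statement among the observed variables (Corollary 2) and characterize CSI when groups of nodes share a scale (Theorem 2).

(c) *A valid interpretation of edges.* The presence and sign of an edge are given by a local conditional sign association, under a condition that is also necessary (Theorem 3).

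Section 2 presents the model and the characterization. Section 3 treats the interpretation of edges, and Section 4 discusses implications and limitations. Complete proofs are in Supplementary Section S1.

## 2. Sign Independence in Robust Graphical Regression

### 2.1 Model and Definitions

Let $V=\{1,\dots,p\}$. Given covariates $X$, suppose that

$$
Y_v=d_vZ_v\quad(v\in V),\qquad Z\sim N_p\{0,\Omega(X)^{-1}\}, \tag{1}
$$

where $\Omega(X)=(\omega_{uv})$ is positive definite. The scales $d_v\in(0,\infty)$ are independent of each other and of $Z$. Their laws are arbitrary and may depend on $X$. All statements are conditional on a fixed value of $X$, which we suppress. Thus CSI below is the covariate-specific relation called CSIx by Yao et al.

The graph $G$ has an edge $\{u,v\}$ when $\omega_{uv}\ne0$. Let $S$ be the set of nodes whose scale is not almost surely constant. We call these nodes *non-normal* and the others *normal*. A path is *open* if all its interior nodes lie in $S$. In particular, every edge is an open path.

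Fix $j\neq k$ and put $R=V\setminus\{j,k\}$. The variables $Y_j$ and $Y_k$ are *CSI* if, almost surely,

$$
P(Y_j>0\mid Y_k,Y_R)=P(Y_j>0\mid Y_R), \tag{2}
$$

and the same holds with $j$ and $k$ exchanged. Otherwise they are *CSD*. As in the definition and Proposition 2 of Yao et al., the scales are integrated out. Conditioning on them would return us to an ordinary Gaussian model.

### 2.2 Characterization of Conditional Sign Independence

**Theorem 1.** *In model (1), for any fixed $c\in\mathbb R$, the following are equivalent:*

1. *$P(Y_j>c\mid Y_k,Y_R)=P(Y_j>c\mid Y_R)$ almost surely;*
2. *$Y_j$ and $Y_k$ are CSI;*
3. *$Y_j\perp Y_k\mid Y_R$;*
4. *$G$ has no open path from $j$ to $k$.*

We outline the proof here and give it in Sections S1.1–S1.3. The difficulty is to show that the effects of different open paths cannot cancel. If $1/d_v$ is bounded, conditioning on a small $Y_v$ forces $Z_v$ near zero and removes node $v$. For unbounded $1/d_v$ this can fail. We then condition on a large value of $Z_k$ and choose the observed signs so that the most likely latent configuration lies on a single path. An induction over cut nodes combines the two devices.

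*An illustrative example.* Let $Z_3,\xi_1,\xi_2$ be independent standard normal variables, and set $Z_1=Z_3+\xi_1$ and $Z_2=Z_3+\xi_2$. Then $\omega_{12}=0$. Take $d_1=d_2=1$ and $d_3^2\sim\mathrm{InvGa}(a,b)$. Given $Y_2=t$ and $Y_3=y>0$, the density of $Z_3$ is proportional to

$$
z^{2a}\exp\{-(1+b/y^2)z^2+tz\},\qquad z>0.
$$

The probability $P(Y_1>0\mid Y_2=t,Y_3=y)$ is the mean of $\Phi(Z_3)$ under this density. It increases strictly from $1/2$ to $1$ as $t$ runs over $\mathbb R$. Hence $Y_1$ and $Y_2$ are CSD, although they are normal and non-adjacent.

This contradicts Propositions 1 and 2 of Yao et al. and Theorem 2.1(ii) of Chakraborty et al. The proof of Yao et al. replaces the law of the scales given $(Y_k,Y_R)$ by their law given $Y_R$. In the example these laws differ, because $Y_2$ is informative about $d_3$.

The absence of cancellation is not a general property of noisy observations. Take a four-cycle with unit diagonal and $\omega_{13}=\omega_{14}=\omega_{23}=-\omega_{24}=1/2$. If $Z_3$ and $Z_4$ are observed with independent *additive* standard normal errors, the two paths cancel in the Schur complement, and $Z_1$ and $Z_2$ are conditionally independent. By Theorem 1, no choice of non-constant independent scales at nodes 3 and 4 has this effect.

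**Corollary 1.** *In model (1):*

(a) *If $\omega_{jk}\ne0$, then $Y_j$ and $Y_k$ are CSD.*

(b) *Zero precision is equivalent to CSI for all pairs if and only if each connected component of the subgraph on $S$, together with its neighbors, forms a clique.*

(c) *If $S=V$, then $Y_j$ and $Y_k$ are CSI if and only if $j$ and $k$ lie in different components of $G$.*

Parts (a) and (c) restate condition 4. For (b), two non-adjacent nodes are joined by an open path exactly when each belongs to, or neighbors, one and the same component of $S$.

Part (c) applies to the rBGR scale distributions, which give every node a positive probability of contamination. For those distributions, a connected graph has no CSI pair at all.

### 2.3 General Conditioning Sets

Theorem 1 determines the entire conditional independence structure of $Y$.

**Corollary 2.** *Let $A,B,C\subset V$ be disjoint, with $A$ and $B$ non-empty. In model (1), the following are equivalent:*

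1. *$\operatorname{sgn}Y_a\perp Y_b\mid Y_C$ for all $a\in A$ and $b\in B$;*
2. *$Y_A\perp Y_B\mid Y_C$;*
3. *$C\cap S$ is a disjoint union $C_A\cup C_B$ with $Z_{A\cup C_A}\perp Z_{B\cup C_B}\mid Z_{C\setminus S}$.*

Thus the scale distributions affect this structure only through the set $S$.

### 2.4 Shared Scales

Yao et al. also list the multivariate $t$ distribution, with one scale common to all nodes, as a special case of their model. To cover it, partition $V$ into groups. Nodes in a group share one scale, and the scales of different groups are independent and independent of $Z$. Let $G_j^+$ be obtained from $G$ by joining any two nodes of $S\setminus\{j\}$ that belong to the same group.

**Theorem 2.** *With shared scales of arbitrary laws, (2) holds if and only if $G_j^+$ has no open path from $j$ to $k$.*

The proof, in Section S1.5, contracts each group to one node and treats the group of $k$ separately. For the multivariate $t$ distribution, $G_j^+$ is complete on $V\setminus\{j\}$. A pair is therefore CSI exactly when both nodes are isolated in $G$.

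## 3. Interpretation of Edges through Local Sign Dependence

The edges of $G$ do have an observable meaning, which appears when the other variables are near their center. We return to independent scales. Let $f_v$ be the marginal density of $Y_v$, and consider the condition

$$
\lim_{y\to0}\frac{f_v(2y)}{f_v(y)}=1\qquad\text{for every }v\in R. \tag{3}
$$

It depends only on the scale laws. It holds whenever $E(1/d_v)<\infty$ for all $v\in R$, and hence for the inverse gamma mixtures of rBGR. Below, $y$ has non-zero coordinates and conditional expectations are taken in their continuous versions.

**Theorem 3.** *Consider model (1).*

(a) *Under (3),*

$$
\lim_{y\to0}E\{\operatorname{sgn}(Y_jY_k)\mid Y_R=y\}
=\frac2\pi\arcsin\!\left(\frac{-\omega_{jk}}{\sqrt{\omega_{jj}\omega_{kk}}}\right). \tag{4}
$$

(b) *If the scale laws are such that (4) holds for every positive definite $\Omega$, then (3) holds.*

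(c) *Under (3), if an open path joins $j$ and $k$, then $\operatorname{Cov}(\operatorname{sgn}Y_j,\operatorname{sgn}Y_k\mid Y_R)\neq0$ almost surely.*

The limit in (4) has the sign of the rBGR coefficient $\beta_{jk}=-\omega_{jk}/\omega_{jj}$ and vanishes exactly when that coefficient does. Part (c) shows that, under (3), the dependence in Theorem 1 is visible in the two signs alone and at almost every value of the remaining variables.

The proof rests on the fact that (3) makes a small observation force a small latent value. Details are in Section S1.6.

## 4. Discussion

With independent random scales, CSI is no weaker than CI, and both are governed by paths through non-normal nodes. The results concern the interpretation of the graph and leave the problem of estimating $\Omega(X)$ unchanged. A positive rBGR edge indicates that two proteins tend to deviate in the same direction when the other proteins are near baseline. A missing edge indicates that this local tendency is absent. It does not imply sign independence at other expression levels.

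Theorems 1 and 2 place no restriction on the scale laws. We have not determined whether (3) can be removed from Theorem 3(c), which concerns a weaker relation than CSI. We also do not treat general dependence among the scales, such as the random partitions of Finegold and Drton (2014).

## Supplementary Material

## S1. Proofs

### S1.1 Notation and Preliminary Lemmas

Write $Q(z)=z^{\mathsf T}\Omega z$, and let $\lambda>0$ be the smallest eigenvalue of $\Omega$. The bound $Q(z)\ge\lambda|z|^2$ also holds for principal submatrices. Put $w_v=1/d_v$, and let $\circ$ denote the coordinatewise product. A vector is *regular* if it has no zero coordinate.

A *weight* is a non-zero measure $\nu$ on $(0,\infty)$ such that $\int(1+w)^{-n}\nu(dw)<\infty$ for some $n$. Give each $v\in R$ a weight $\nu_v$ with support $K_v\subset[0,\infty)$, and let $\nu_R$ be the product measure. In model (1) we take $\nu_v(dw)=w\,P(w_v\in dw)$. Theorem 2 requires other weights, for which $v\in S$ means that $\nu_v$ is not concentrated at one point.

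Call $v$ *bounded* if $K_v$ is bounded, in which case $\nu_v$ is finite. Every unbounded node lies in $S$.

For measurable $g:\mathbb R\to[0,1]$ and regular $y\in\mathbb R^R$, define

$$
F_g(t;y)=\iint g(s)\,e^{-Q(s,t,w\circ y)/2}\,ds\,\nu_R(dw),
\qquad \psi(t;y)=\frac{F_g(t;y)}{F_1(t;y)}. \tag{S1}
$$

The arguments of $Q$ are $(z_j,z_k,z_R)$, and $F_1>0$ corresponds to $g\equiv1$. The Gaussian bound and dominated convergence give three facts.

- $F_g$ is continuous in $(t,y)$, and $F_g\le C(y)e^{-\lambda t^2/2}$ with $C$ locally bounded.
- $F_g$ is entire in $t$, since $\operatorname{Re}Q(s,t,x)=Q(s,\operatorname{Re}t,x)-\omega_{kk}(\operatorname{Im}t)^2$. Hence $\psi$ is real analytic in $t$.
- (*Deletion.*) If $v$ is bounded and $y_v\to0$, then $F_g$ tends to $\nu_v((0,\infty))$ times the corresponding function for the matrix with row and column $v$ deleted.

The first two lemmas are standard Mellin transform and Laplace method arguments.

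**Lemma S1.** *Let $H$ be continuous with $|H(t)|\le Ce^{-\lambda t^2/2}$, let $w$ be a positive random variable, and let $n\ge1$. If $E\{w^nH(wy)\}=0$ for all $y\neq0$, then $H\equiv0$.*

*Proof.* Multiply by $|y|^{n-1+i\xi}$ and integrate over either half-line. Fubini's theorem gives

$$
E(w^{-i\xi})\int_0^\infty t^{n-1+i\xi}H(\pm t)\,dt=0\qquad(\xi\in\mathbb R).
$$

The first factor is non-zero near $\xi=0$. The second is analytic in $\xi$, so it vanishes identically. It is the Fourier transform of $r\mapsto e^{nr}H(\pm e^r)$, and therefore $H\equiv0$. ∎

**Lemma S2.** *Let $\Lambda$ be a measure on $\mathbb R^m$ with support $K$ and $\int(1+|x|)^{-n}d\Lambda<\infty$ for some $n$. Let $q$ be a quadratic polynomial with positive definite leading part, and let $f$ be continuous with $0<f(x)\le Ce^{C|x|}$. For a Borel set $A$, put $I_T(A)=\int_Afe^{-T^2q/2}d\Lambda$. Then*

$$
\limsup_{T\to\infty}\,2T^{-2}\log I_T(A)\le-\inf_{A\cap K}q .
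$$

*If $A$ is open, the limit exists and equality holds.*

*Proof.* For $T\ge1$ we have $I_T(A)\le\exp\{-(T^2-1)\inf_{A\cap K}q/2\}\,I_1(\mathbb R^m)$, and the last factor is finite. For the lower bound, restrict the integral to a small ball around a point of $A\cap K$. Every such ball has positive measure. ∎

The next lemma uses the observed signs to isolate one path.

**Lemma S3.** *Let $\Omega$ be positive definite and indexed by $\{u,k\}\cup W$, and suppose its graph connects $u$ and $k$.*

(a) *There are a vector $\zeta$ with $\zeta_u=0$ and $(\Omega\zeta)_u=1$, and a closed orthant $\mathcal O\subset\mathbb R^W$ containing $\zeta_W$, such that*

$$
Q(z)\ge Q(\zeta)+2z_u+\lambda|z-\zeta|^2
\quad\text{whenever } z_k=\zeta_k,\ z_W\in\mathcal O. \tag{S2}
$$

(b) *Suppose all nodes of $W$ are unbounded. For each $\delta>0$ there is a regular $\eta\in\mathcal O$ such that the set $\prod_{v\in W}\eta_vK_v\subset\mathcal O$ contains a point within $\delta$ of $0$ and a point within $\delta$ of $\zeta_W$.*

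*Proof.* (a) Take a shortest path $u=v_0,v_1,\dots,v_m=k$. It has no chords. Set $\zeta=0$ outside $\{v_1,\dots,v_m\}$ and $\zeta_{v_1}=1/\omega_{uv_1}$. For $i=1,\dots,m-1$, choose $\zeta_{v_{i+1}}$ to solve the three-term equation $(\Omega\zeta)_{v_i}=0$.

Then $(\Omega\zeta)_u=1$, and $\zeta_v(\Omega\zeta)_v=0$ for every $v\in W$. So there are signs $\epsilon_v$ with $\epsilon_v\zeta_v\ge0$ and $\epsilon_v(\Omega\zeta)_v\ge0$. Let $\mathcal O=\{x:\epsilon_vx_v\ge0\text{ for all }v\in W\}$. For $z$ as in (S2),

$$
(z-\zeta)^{\mathsf T}\Omega\zeta=z_u+\sum_{v\in W}z_v(\Omega\zeta)_v\ge z_u .
$$

Expanding $Q$ around $\zeta$ proves (S2).

(b) Fix $a_v\in K_v$. If $\zeta_v\ne0$, put $\eta_v=\zeta_v/b_v$ with $b_v\in K_v$ large. Then $\eta_vb_v=\zeta_v$ and $\eta_va_v$ is small. If $\zeta_v=0$, take $\eta_v$ small and of sign $\epsilon_v$. ∎

Whenever we apply part (b), $\Lambda$ denotes the image of $\prod_{v\in W}\nu_v$ under $w\mapsto\eta\circ w$. Its support is $\prod_{v\in W}\eta_vK_v$, and it satisfies the growth condition of Lemma S2. If $W$ is empty, $\Lambda$ is a unit mass.

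### S1.2 Open Paths Do Not Cancel

**Lemma S4.** *Let $g:\mathbb R\to[0,1]$ be non-decreasing, zero on $(-\infty,0]$, and not identically zero. If an open path joins $j$ and $k$, then $\psi(\cdot\,;y)$ is non-constant for some regular $y$.*

*Proof.* We use induction on $|V|$, over all positive definite matrices and all weights. The case $|V|=2$ is included in Case 2.

*Case 1: some open path from $j$ to $k$ avoids a bounded node $v\in R$.* By induction, the function $\psi$ for the matrix with $v$ deleted takes different values at two points, for some regular $y_{R\setminus v}$. By deletion, the same is true of the original $\psi$ for small $y_v\ne0$.

*Case 2: $R$ has no bounded node.* Apply Lemma S3 with $u=j$ and $W=R$. A change of variables gives

$$
\psi(T\tau;T\eta)=
\frac{\iint g(Ts)\,e^{-T^2Q(s,\tau,x)/2}\,ds\,\Lambda(dx)}
{\iint e^{-T^2Q(s,\tau,x)/2}\,ds\,\Lambda(dx)} .
$$

Write $\varepsilon(\delta)$ for quantities that do not depend on $T$ and tend to zero with $\delta$.

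First take $\tau=\zeta_k$. The numerator involves only $s>0$, where $Q\ge Q(\zeta)$ by (S2). For the denominator, note that $Q(s,\zeta_k,\zeta_W)=Q(\zeta)+2s+\omega_{jj}s^2$ has minimum $Q(\zeta)-1/\omega_{jj}$. The support of $\Lambda$ comes within $\delta$ of $\zeta_W$. Lemma S2 therefore yields

$$
\limsup_{T\to\infty}2T^{-2}\log\psi(T\zeta_k;T\eta)\le-1/\omega_{jj}+\varepsilon(\delta).
$$

Now take $\tau=0$. The denominator stays bounded as $T\to\infty$. Restrict the numerator to $s>\delta$, where $g(Ts)$ is bounded away from zero for large $T$. The support of $\Lambda$ comes within $\delta$ of $0$, so

$$
\liminf_{T\to\infty}2T^{-2}\log\psi(0;T\eta)\ge-\varepsilon(\delta).
$$

For small $\delta$ and then large $T$, the two values of $\psi(\cdot\,;T\eta)$ differ.

*Case 3: $R$ has bounded nodes, and each lies on every open path from $j$ to $k$.* The bounded nodes of $R$ then belong to $S$. Hence $R\subset S$, and every path from $j$ to $k$ is open.

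Choose such a path, and let $u$ be its last bounded interior node. Removing $u$ separates $j$ from $k$. Let $W\cup\{k\}$ be the component of $k$ after this removal, with $k\notin W$, and put $L=V\setminus(W\cup\{u,k\})$. Every other bounded node of $R$ precedes $u$ on the path and so lies in $L$. Thus all nodes of $W$ are unbounded.

Let $\tilde F_g$ and $\tilde\psi$ be the functions (S1) for the submatrix on $L\cup\{u\}$, with $u$ in the role of $k$. By induction, fix a regular $y_{L\setminus j}$ for which $\tilde\psi$ is non-constant. By analyticity,

$$
\tilde\psi(r)=\tilde\psi(0)+\kappa r^m+O(|r|^{m+1})
\quad\text{for some }\kappa\ne0,\ m\ge1. \tag{S3}
$$

Let $q(x,t)$ be the quadratic form of the submatrix on $W\cup\{k\}$, and put $\ell(x,t)=\sum_{v\in W}\omega_{uv}x_v+\omega_{uk}t$. Apply Lemma S3 to the submatrix on $\{u,k\}\cup W$, and set $y_u=1/T$ and $y_W=T\eta$. No edge joins $L$ to $W\cup\{k\}$, so

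$$
F_g(T\tau;y)=\iint\tilde F_g(w/T)\,e^{-w\ell(x,\tau)}e^{-T^2q(x,\tau)/2}\,\nu_u(dw)\,\Lambda(dx).
$$

The same identity holds for $F_1$. Put $A_i(h)=\int w^ie^{-hw}\nu_u(dw)$. Since $u$ is bounded, (S3) applies uniformly at $r=w/T$, and $\tilde F_1(w/T)=\tilde F_1(0)\{1+O(T^{-1})\}$ uniformly. Hence

$$
\frac{T^m}{\kappa}\{\psi(T\tau;y)-\tilde\psi(0)\}
=\{1+O(T^{-1})\}\,
\frac{\int A_m\{\ell(x,\tau)\}\,e^{-T^2q(x,\tau)/2}\Lambda(dx)}
{\int A_0\{\ell(x,\tau)\}\,e^{-T^2q(x,\tau)/2}\Lambda(dx)}. \tag{S4}
$$

The ratio $M=A_m/A_0$ is strictly decreasing. Indeed, $-M'(h)$ is the covariance of $w^m$ and $w$ under the law proportional to $e^{-hw}\nu_u(dw)$. This law is non-degenerate because $u\in S$.

On the support of $\Lambda$, inequality (S2) with $z_u=0$ and the eigenvalue bound give

$$
q(x,\zeta_k)\ge q(\zeta_W,\zeta_k)+\lambda|x-\zeta_W|^2,
\qquad q(x,0)\ge\lambda|x|^2 .
$$

Also $\ell(\zeta_W,\zeta_k)=1$ and $\ell(0,0)=0$. Fix $\delta$ small enough that, on this support:

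- the infimum of $q(\cdot,\zeta_k)$ over $\{|\ell(\cdot,\zeta_k)-1|\ge1/3\}$ exceeds its overall infimum;
- the infimum of $q(\cdot,0)$ over $\{|\ell(\cdot,0)|\ge1/3\}$ exceeds its overall infimum.

This is possible because these two sets stay a fixed distance from $\zeta_W$ and $0$, respectively, while the support comes within $\delta$ of both points.

By Lemma S2, these sets contribute a vanishing fraction of each integral in (S4). The upper limit of (S4) at $\tau=\zeta_k$ is therefore at most $M(2/3)$. Its lower limit at $\tau=0$ is at least $M(1/3)>M(2/3)$. The vector $y$ is the same in both cases, so $\psi(\cdot\,;y)$ is non-constant for large $T$. ∎

### S1.3 Proof of Theorem 1

Assume condition 4. Let $U$ consist of $j$ and the nodes of $R\cap S$ that can be reached from $j$ by an open path with interior in $R$. Put $U'=\{k\}\cup\{(R\cap S)\setminus U\}$. No edge joins $U$ and $U'$, so $Z_U\perp Z_{U'}\mid Z_{R\setminus S}$.

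The scales are independent, and those on $R\setminus S$ are constant. Hence $Y_U\perp Y_{U'}\mid Y_{R\setminus S}$. Moving the other coordinates of $U$ and $U'$ into the conditioning set gives condition 3.

Condition 3 implies conditions 1 and 2, and condition 2 implies condition 1 with $c=0$. It remains to show that condition 1, for any $c$, implies condition 4.

Since $Y$ and $-Y$ have the same continuous law, we may assume $c\ge0$. Put $g(s)=P(d_js>c)$, which satisfies the assumptions of Lemma S4. The density of $(Y_k,Y_R)$ at $(y_k,y)$ is proportional to $E\{w_kF_1(w_ky_k;y)\}$, and

$$
P(Y_j>c\mid Y_k=y_k,Y_R=y)=\frac{E\{w_kF_g(w_ky_k;y)\}}{E\{w_kF_1(w_ky_k;y)\}} .
$$

This ratio is continuous at regular $(y_k,y)$. Under condition 1 it therefore equals a function $\bar\psi(y)$ at every such point. Lemma S1, applied to $H=F_g(\cdot\,;y)-\bar\psi(y)F_1(\cdot\,;y)$, shows that $\psi(\cdot\,;y)$ is constant for every regular $y$. By Lemma S4, there is no open path from $j$ to $k$. ∎

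### S1.4 Proof of Corollary 2

Condition 3 implies condition 2 by the argument at the start of Section S1.3. Condition 2 clearly implies condition 1.

Assume condition 1, and let $\Gamma$ be the conditional covariance matrix of $Z$ given $Z_{C\setminus S}$. For $a\in A$ and $b\in B$, the subvector of $Y$ on $\{a,b\}\cup C$ again follows model (1). The block of its latent precision matrix on $U=\{a,b\}\cup(C\cap S)$ is $(\Gamma_{UU})^{-1}$. By Theorem 1, $a$ and $b$ lie in different components of the graph of this block. Inversion preserves block diagonal structure, so the same is true for the graph of $\Gamma_{UU}$.

Thus the graph of $\Gamma$ has no path from $A$ to $B$ with interior in $C\cap S$. Let $C_A$ consist of the nodes of $C\cap S$ connected to $A$ within $A\cup(C\cap S)$ in this graph. Let $C_B$ consist of the remaining nodes of $C\cap S$. Then $\Gamma_{A\cup C_A,\,B\cup C_B}=0$, which is condition 3. ∎

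### S1.5 Proof of Theorem 2

Replacing $d_j$ by $1$ does not change the law of $(\operatorname{sgn}Y_j,Y_k,Y_R)$. We may thus regard $j$, and each normal node, as a group of its own.

Suppose $G_j^+$ has no open path from $j$ to $k$. Construct $U$ and $U'$ as in Section S1.3, using $G_j^+$. These sets share no edge and no random scale, so the same argument proves (2).

Conversely, suppose that an open path exists and that (2) holds. Take $g=1_{(0,\infty)}$, and write $w_C$ for the inverse scale of group $C$. Then $\Psi(y)=P(Y_j>0\mid Y_{V\setminus j}=y)$ is the ratio of

$$
E\Big[\prod_{C\neq\{j\}}w_C^{|C|}\int g(s)\,e^{-Q(s,(w_Cy_C)_C)/2}\,ds\Big]
$$

to the same expression with $g\equiv1$. It is continuous wherever no subvector $y_C$ is zero. On that whole domain it therefore does not depend on $y_k$.

*Contracting the groups.* Let $B$ be the group of $k$, with size $n$ and inverse scale $w$. For each other group $C\ne\{j\}$, restrict $y_C$ to multiples of a fixed vector $e_C\ne0$. The group then acts as one node with weight $r^{|C|}P(w_C\in dr)$, and the restricted quadratic form is positive definite.

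The new off-diagonal entries have the form $e_C^{\mathsf T}\Omega_{CC'}e_{C'}$, or $e_C^{\mathsf T}\Omega_{Cv}$ with $v\in B\cup\{j\}$. Choose the vectors so that each such entry is non-zero whenever the corresponding block is non-zero. This excludes only the zero sets of finitely many non-zero polynomials. Now

$$
\Psi=\frac{E\{w^nF_g(wy_B;y')\}}{E\{w^nF_1(wy_B;y')\}},
$$

where $F_g$ is (S1) with $t$ replaced by the vector $z_B$, and $y'$ collects the contracted coordinates.

Follow the given open path until it first meets $B$. This produces, in the contracted graph, an open path from $j$ to some $u\in B$ with no interior node in $B$.

*Case A: some such path ends at $k$.* Set $y_{B\setminus k}=0$. Lemma S1, with exponent $n$, shows that $\psi(\cdot\,;y')$ is constant for every regular $y'$ in the model with $B\setminus\{k\}$ deleted. This contradicts Lemma S4.

*Case B: no such path ends at $k$.* Then $u\neq k$, so $|B|\ge2$ and $w$ is not constant. Set $y_{B\setminus\{u,k\}}=0$, and delete the normal nodes other than $j$ by letting their coordinates tend to zero. The limiting $\Psi$ still does not depend on $y_k$.

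Let $L$ be the component of $j$ after $B$ is removed. It is adjacent to $u$ and not to $k$. The integral over $L$ therefore factors out, giving

$$
F_g(r,t;y')=\tilde\psi(r)\,F_1(r,t;y'),
$$

where $(r,t)=(z_u,z_k)$ and $\tilde\psi$ belongs to the submatrix on $L\cup\{u\}$. By Lemma S4, choose a regular $y'$ for which (S3) holds.

As $\tilde\psi$ is bounded, $|\tilde\psi(r)-\tilde\psi(0)|\le C|r|^m$ for all $r$. Also $F_1(r,t;y')\le Ce^{-\lambda t^2/2}$. With $J(t)=F_1(0,t;y')>0$, dominated convergence gives, for $y_k>0$,

$$
\lim_{y_u\to0}\frac{\Psi-\tilde\psi(0)}{\kappa y_u^m}
=\frac{E\{w^{n+m}J(wy_k)\}}{E\{w^nJ(wy_k)\}} .
$$

The right side must equal a constant $\gamma\in(0,\infty)$. Clear the denominator, multiply by $y_k^{s-1}$ with $s>0$, and integrate over $y_k>0$. Tonelli's theorem gives $E(w^{n+m-s})=\gamma E(w^{n-s})$.

Taking $s=n$ and $s=n+m$ yields $E(w^m)E(w^{-m})=1$. This is the equality case of the Cauchy–Schwarz inequality, so $w$ is constant, a contradiction. ∎

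### S1.6 Proof of Theorem 3

(a) Put $m_v(y)=\int e^{-w^2y^2/2}\nu_v(dw)$. Up to rescaling of the argument and a constant factor, this is $f_v$. It is even and decreasing in $|y|$. Hence (3) implies $m_v(by)/m_v(y)\to1$ as $y\to0$, for every $b>0$.

Let $\pi_{v,y}$ be the law of $wy$ when $w$ has law proportional to $e^{-\lambda w^2y^2/2}\nu_v(dw)$. Then

$$
\int e^{-z^2/2}\pi_{v,y}(dz)=\frac{m_v(y\sqrt{\lambda+1})}{m_v(y\sqrt\lambda)}\to1,
$$

so $\pi_{v,y}$ converges weakly to the point mass at zero. Consequently, for every $U\subset R$ and every continuous $h$ with $|h(x)|\le Ce^{-\lambda|x|^2/2}$,

$$
\frac{\int h(w\circ y)\,\nu_U(dw)}{\prod_{v\in U}m_v(y_v\sqrt\lambda)}\longrightarrow h(0)
\qquad\text{as }y\to0\text{ in }\mathbb R^U. \tag{S5}
$$

Apply (S5) with $U=R$ to the integrals of $e^{-Q(s,t,x)/2}$ over the four quadrants in $(s,t)$. The conditional sign probabilities converge to those of a centered bivariate normal vector whose precision matrix is the $\{j,k\}$ block of $\Omega$. Its correlation is $\rho=-\omega_{jk}/\sqrt{\omega_{jj}\omega_{kk}}$. By the formula of Sheppard (1899), the mean product of its signs is $(2/\pi)\arcsin\rho$.

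(b) Fix $v\in R$. Place the latent vector of the example in Section 2.2 on $(j,k,v)$, and make all other nodes isolated. Then (4) reads

$$
E[\{2\Phi(Z_v)-1\}^2\mid Y_v=y]\to0 .
$$

The conditional law of $Z_v$ thus converges to the point mass at zero. Therefore $f_v(2y)/f_v(y)=E(e^{-3Z_v^2/2}\mid Y_v=y)\to1$.

(c) The conditional covariance is real analytic on each open orthant of $\mathbb R^R$. To see this, replace $y_v$ by $y_v(1+\theta_v)$ with small complex $\theta_v$. The real part of $Q$ remains at least $\lambda|z|^2/2$, where $z$ is the unperturbed argument, so the four quadrant integrals are holomorphic. It suffices to show that the covariance is not identically zero on any orthant.

Take a shortest open path $j=v_0,\dots,v_m=k$. It has no chords. Let the coordinates off the path tend to zero within the given orthant. By (S5), the covariance converges to its value in the model whose precision matrix is the submatrix on the path.

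In that model we use the classical monotone likelihood ratio argument (Karlin, 1968). Put

$$
\psi_i(t)=P(Z_j>0\mid Z_{v_i}=t,\,Y_{v_1}=y_{v_1},\dots,Y_{v_{i-1}}=y_{v_{i-1}}).
$$

The function $\psi_1$ is strictly monotone because $\omega_{jv_1}\ne0$. For $1\le i<m$, the value $\psi_{i+1}(t)$ is the mean of $\psi_i(r)$ under a fixed measure tilted by $\exp(-\omega_{v_iv_{i+1}}rt)$. This measure is non-degenerate because $v_i\in S$. Hence

$$
\psi_{i+1}'(t)=-\omega_{v_iv_{i+1}}\operatorname{Cov}_t\{\psi_i(r),r\}
$$

is never zero, and by induction $\psi_m$ is strictly monotone.

The sign covariance equals twice the conditional covariance of $\psi_m(Z_k)$ and $\operatorname{sgn}Z_k$. This is non-zero, since $Z_k$ has a positive conditional density on $\mathbb R$. ∎
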